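\documentclass{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\tdiv}{\operatorname{div}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Well-posedness of the coupled Stokes-Darcy problem with the Beavers-Joseph condition for arbitrary slip coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the steady Stokes-Darcy problem with the full Beavers-Joseph condition, which retains the tangential Darcy velocity. The energy method gives unique solvability only for a small slip coefficient $\alpha$. We prove unique solvability for every $\alpha>0$ once the Darcy number is below a threshold that does not depend on $\alpha$. The result holds in two and three dimensions. It covers smooth closed interfaces with variable anisotropic permeability, and flat interfaces that meet no-slip walls at a right angle, with constant scalar permeability. Some restriction is necessary: for every $\alpha>0$ we construct a smooth configuration in which both uniqueness and existence fail. As consequences, we obtain an iteration by Beavers-Joseph-Saffman problems that converges uniformly in $\alpha$, quasi-optimality of conforming Galerkin methods, and solvability of the Navier-Stokes-Darcy problem with large forces and small permeability.
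\end{abstract}

\section{Introduction}

Flow past or through a permeable body, as in karst aquifers and filters, is commonly modelled by the Stokes equations in the free fluid and Darcy's law in the porous medium. Two of the three interface conditions express conservation of mass and balance of normal forces. The third is the law of Beavers and Joseph \cite{BJ}, here in the form given by Jones \cite{Jones}: the shear stress is proportional to the jump of the tangential velocity. Its dimensionless coefficient $\alpha$ ranged from $0.1$ to $4$ in the original experiments.

Saffman \cite{Saffman} dropped the Darcy velocity from this jump. The resulting Beavers-Joseph-Saffman (BJS) problem is coercive, and it has a well developed numerical analysis, which includes finite element methods \cite{DMQ,LSY}, Robin-type domain decomposition methods \cite{DQV,CGHW} and robust preconditioners \cite{BKKM}. Our starting point is the work of Zhao \cite{Zhao}, who analyzed a mixed-type DG method and a Robin-type iteration for the BJS problem with an arbitrary friction coefficient. In filtration problems, however, the Darcy velocity need not be negligible, and a term of this kind also appears in the interface laws obtained by homogenization \cite{ER}.

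With the full Beavers-Joseph (BJ) condition the energy has no sign, and solvability itself is in question. Cao, Gunzburger, Hua and Wang \cite{Cao10} proved that the steady problem is well posed for sufficiently small $\alpha$. This assumption is inherited by the domain decomposition methods in \cite{Cao11,He15}. Related interface laws are analyzed in \cite{Angot} and, under restrictions on their coefficients, in \cite{EDR}. Solvability without any restriction on $\alpha$ is asserted in \cite{HouQin}. The examples below show that such a statement cannot hold for all geometries and permeabilities.

Our main purpose is to remove the restriction on $\alpha$. Theorem~\ref{thm:main} shows that the BJ problem is well posed for all $\alpha>0$ at once, provided that the Darcy number $\kappa$ is small. The model already presupposes small $\kappa$, since $\sqrt\kappa$ measures the pore size relative to the domain. The proof follows a loop: the Darcy flow drags the free fluid along the interface, this motion produces a normal flux, and the flux drives the Darcy flow. In $L^2$ of the interface, the first step has norm at most one for every $\alpha$. For the second step we use a fact familiar from contact mechanics \cite{Johnson}: normal and tangential motions of an incompressible half-space are uncoupled. On a smooth interface this makes the whole loop of size $O(\sqrt\kappa)$. At a wall the coupling is scale invariant and is not a small perturbation. There we estimate it explicitly and show that the loop has norm at most $4/5$.

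Our second purpose is to show that unconditional well-posedness is false. For every $\alpha>0$, Theorem~\ref{thm:counter} gives a porous coating on a cylinder that sustains a nonzero steady flow without forcing.

Section~\ref{sec:model} states the model. In Section~\ref{sec:interface} we reduce it to an equation on the interface. Section~\ref{sec:estimates} contains the estimates and the main theorem, and Section~\ref{sec:iteration} derives the consequences. The counterexamples are in Section~\ref{sec:examples}, and Section~\ref{sec:conclusion} lists what remains open.

\section{Model problem}\label{sec:model}

Let $\Omega_S,\Omega_D\subset\mathbb R^d$, $d=2,3$, be disjoint, bounded, connected Lipschitz domains with interface $\Gamma$, and put $\Gamma_i=\partial\Omega_i\setminus\Gamma$. Let $n$ be the normal on $\Gamma$ pointing out of $\Omega_S$. We write $v_n=v\cdot n$ and $v_\tau=v-v_nn$, and $\varepsilon(v)$ is the symmetric gradient. The equations are
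\begin{alignat*}{2}
-\tdiv\sigma=f,\quad \sigma=2\mu\varepsilon(u)-p_SI,\quad \tdiv u&=0&&\quad\text{in }\Omega_S,\\
u_D=-K\nabla p,\quad \tdiv u_D&=g&&\quad\text{in }\Omega_D,
\end{alignat*}
with $u=0$ on $\Gamma_S$, $p=0$ on $\Gamma_D$, and
\begin{equation}\label{eq:BJ}
u_n=u_D\cdot n,\qquad -\sigma n\cdot n=p,\qquad (u-u_D)_\tau=-G(\sigma n)_\tau\qquad\text{on }\Gamma .
\end{equation}
Here $\mu$ and $G$ are positive constants. Omitting $u_D$ from the last condition gives the BJS problem. We write
\[
\mu K=\kappa A,\qquad \beta=\frac1{\mu G},\qquad \alpha=\beta\sqrt\kappa ,
\]
where $A$ is a fixed symmetric positive definite matrix field and $\kappa>0$. After dividing $f$, $p_S$ and $p$ by $\mu$, we may take $\mu=1$.

We consider two classes of configurations.
\begin{itemize}
\item[(G1)] \emph{Smooth closed interface.} The boundaries $\partial\Omega_S$ and $\partial\Omega_D$ are smooth, $\Gamma$ is a union of components of each, $\Gamma_S\ne\emptyset$, and $A$ is smooth on $\overline\Omega_D$. We also allow $\Gamma_D$ to be empty or impermeable ($u_D$ has zero normal component there). In that case $\int g=0$.
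\item[(G2)] \emph{Flat interface meeting walls.} We have $A=I$ and $\Gamma=\Sigma\times\{0\}$, where $\Sigma\subset\mathbb R^{d-1}$ is an interval or a smooth bounded domain. With $y$ the last coordinate, $\Omega_S\subset\{y<0\}$, $\Omega_D\subset\{y>0\}$, and for some $\delta>0$
\[
(\Omega_S\cup\Gamma\cup\Omega_D)\cap\{|y|<\delta\}=\Sigma\times(-\delta,\delta).
\]
\end{itemize}
Class (G2) contains the stacked rectangles used in all the experiments of \cite{Zhao}.

The norm of $H^s(D)$ is $\|\cdot\|_{s,D}$. The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ without subscript refer to $L^2(\Gamma)$ and to operators on it. We put $Y=H^{1/2}(\Gamma)$ in case (G1) and $Y=H^{1/2}_{00}(\Gamma)$ in case (G2). Constants $C$ depend only on the domains and on $A$. We use the standard trace theorems and the existence and regularity theory for the Laplace and Stokes equations \cite{LM,Galdi}.

The essential norm $\|E\|_e$ is the distance from $E$ to the compact operators. We need two elementary facts about it. If $w_j\rightharpoonup0$, then $\|Ew_j\|\le\|E\|_e\|w_j\|+o(1)$. If $J_j\to0$ strongly and $\|J_j\|\le m$, then $\limsup\|J_jE\|\le m\|E\|_e$.

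\section{The interface formulation}\label{sec:interface}

Define
\[
V=\{v\in H^1(\Omega_S)^d:\tdiv v=0,\ v|_{\Gamma_S}=0\},\qquad Q=\{q\in H^1(\Omega_D):q|_{\Gamma_D}=0\}.
\]
If $\Gamma_D$ is empty or impermeable, $Q$ consists instead of the functions with mean zero. Note that $(v_n,1)=0$ for $v\in V$. The first condition in \eqref{eq:BJ} determines $\partial_np$, and gives
\begin{equation}\label{eq:uDt}
u_{D,\tau}=-\kappa A_\Gamma\nabla_\tau p+b\,u_n,\qquad A_\Gamma=A-\frac{An\otimes An}{n\cdot An},\quad b=\frac{(An)_\tau}{n\cdot An}.
\end{equation}
Let $a(u,v)=2(\varepsilon(u),\varepsilon(v))_{\Omega_S}$ and
\[
\cB(u,p;v,q)=a(u,v)+\beta\langle u_\tau-u_{D,\tau},v_\tau\rangle+(p,v_n)+\kappa(A\nabla p,\nabla q)_{\Omega_D}-(u_n,q).
\]
The brackets denote the pairing of $H^{-1/2}$ and $H^{1/2}$, after extension of the traces by zero in case (G2). Thus $\cB$ is bounded. The weak BJ problem is to find $(u,p)\in V\times Q$ such that
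\begin{equation}\label{eq:weak}
\cB(u,p;v,q)=\langle f,v\rangle+(g,q)_{\Omega_D}\qquad\forall(v,q)\in V\times Q,
\end{equation}
where $f\in V'$ and $g\in L^2(\Omega_D)$.

\begin{theorem}\label{thm:fredholm}
For all $\kappa,\beta>0$, the operator defined by $\cB$ is Fredholm of index zero.
\end{theorem}

\begin{proof}
We rescale the Darcy equation, as is done for the time-dependent problem in \cite{Cao10}. For $M>0$, the form $\cB(u,p;v,Mq)$ is the sum of
\begin{equation}\label{eq:principal}
a(u,v)+M\kappa(A\nabla p,\nabla q)_{\Omega_D}+\beta\kappa\langle A_\Gamma\nabla_\tau p,v_\tau\rangle
\end{equation}
and $L^2(\Gamma)$ products of traces. These products are compact forms. By the inequalities of Korn and Young, \eqref{eq:principal} is coercive for large $M$.
\end{proof}

\begin{remark}
Small $\kappa$ does not restore coercivity. In case (G2) with $d=2$, let $u$ be the curl of $\chi ye^{ky}\cos kx$ and let $p=te^{-ky}\chi\sin kx$. Here $\chi$ is a cutoff near an interior point of $\Gamma$, with $\|\chi\|=1$. For the appropriate sign of $t$, as $k\to\infty$,
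\[
\cB(u,p;u,p)=\tfrac k2\big(2-\alpha\sqrt\kappa\,|t|+\kappa t^2\big)+O(1).
\]
Hence $\cB$ is indefinite for every $\kappa$ when $\alpha>2\sqrt2$, which includes values measured in \cite{BJ}.
\end{remark}

For a tangential field $s\in L^2(\Gamma)^d$, consider the BJS problem with prescribed slip velocity $s$:
\begin{align}
a(u,v)+\beta(u_\tau-s,v_\tau)+(p,v_n)&=\langle f,v\rangle&&\forall v\in V,\label{eq:aux1}\\
\kappa(A\nabla p,\nabla q)_{\Omega_D}-(u_n,q)&=(g,q)_{\Omega_D}&&\forall q\in Q.\label{eq:aux2}
\end{align}
It has a unique solution by the Lax-Milgram lemma. If $f=0$ and $g=0$, testing with $(u,p)$ gives
\begin{equation}\label{eq:energy}
a(u,u)+\beta\|u_\tau\|^2+\kappa(A\nabla p,\nabla p)_{\Omega_D}=\beta(s,u_\tau),\qquad\text{so that}\quad\|u_\tau\|\le\|s\|.
\end{equation}

Every pair $(u,p)\in V\times Q$ that satisfies \eqref{eq:aux2} obeys
\begin{align}
\|u_n\|^2&\le C\|u_n\|_Y\big(\kappa\|\nabla p\|_{0,\Omega_D}+\|g\|_{0,\Omega_D}\big),\label{eq:interp}\\
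\|u_{D,\tau}\|&\le C\big(\|u_n\|+\|g\|_{0,\Omega_D}\big).\label{eq:rellich}
\end{align}
For \eqref{eq:interp}, take for $q$ a bounded extension of $u_n$. For \eqref{eq:rellich}, note that $\kappa p$ has source $g$ and conormal derivative $u_n$. The part of $\kappa p$ due to $g$ is $H^2$ near $\overline\Gamma$; in case (G2) this follows by even reflection. The part due to $u_n$ has its trace in $H^1(\Gamma)$. This is classical in case (G1), and it is Lemma~\ref{lem:wall}(i) below in case (G2).

Let $Ts$ be the field $u_{D,\tau}$ obtained from \eqref{eq:aux1}--\eqref{eq:aux2} with $f=0$ and $g=0$. Let $(u^0,p^0)$ be the solution with the given $f,g$ and with $s=0$, and let $s_0$ be its tangential Darcy velocity. By \eqref{eq:rellich}, every solution of \eqref{eq:weak} has $s=u_{D,\tau}\in L^2(\Gamma)^d$. Hence \eqref{eq:weak} is equivalent to
\begin{equation}\label{eq:fixed}
s=Ts+s_0 .
\end{equation}

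\section{A priori estimates and unique solvability}\label{sec:estimates}

We now show that $T$ is a contraction for small $\kappa$, uniformly in $\beta$.

\subsection{Smooth closed interfaces}

The first lemma says that the tangential velocity enters the normal stress only through a term of order zero.

\begin{lemma}\label{lem:decouple}
Assume (G1). Let $(u,p_S)\in V\times L^2(\Omega_S)$ satisfy $\tdiv\sigma=0$. Let $h$ be harmonic in $\Omega_S$, with $h=u_n$ on $\Gamma$ and $h=0$ on $\Gamma_S$. Then
\[
\big|\langle\sigma n,u_nn\rangle-2\|\nabla h\|_{0,\Omega_S}^2\big|\le C\|u\|\,\|u_n\|.
\]
\end{lemma}

\begin{proof}
Since $(u_n,1)=0$, we may assume that $p_S$ has mean zero. Let $\rho$ be a smooth function that equals the signed distance near $\Gamma$ and vanishes near $\Gamma_S$. Thus $\rho=0$, $\nabla\rho=n$ and $(\nabla^2\rho)n=0$ on $\Gamma$.

First let $h$ be any smooth harmonic function vanishing on $\Gamma_S$. We use a curved version of the Papkovich-Neuber field,
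\begin{equation}\label{eq:PN}
v=h\nabla\rho-\rho\nabla h,\qquad \varepsilon(v)=h\nabla^2\rho-\rho\nabla^2h .
\end{equation}
It equals $hn$ on $\Gamma$ and vanishes on $\Gamma_S$. Using $\Delta h=0$ and $\tdiv u=0$, we get
\[
-\int_{\Omega_S}\rho\,\sigma:\nabla^2h=2\int_{\Omega_S}u\cdot(\nabla^2h)\nabla\rho=2(u_n,\partial_nh)-2\int_{\Omega_S}u\cdot(\nabla^2\rho)\nabla h .
\]
Since $\langle\sigma n,v\rangle=\int_{\Omega_S}\sigma:\varepsilon(v)$, it follows that
\begin{equation}\label{eq:identity}
\langle\sigma n,hn\rangle=2(u_n,\partial_nh)+\mathcal R,\qquad
\mathcal R=\int_{\Omega_S}\big(h\,\sigma:\nabla^2\rho-2u\cdot(\nabla^2\rho)\nabla h\big).
\end{equation}

In $\mathcal R$ we can move the derivative from $h$ to $u$, or from $u$ to $h$. No boundary term arises, because $(\nabla^2\rho)n=0$. The two choices give
\begin{align*}
|\mathcal R|&\le C\big(\|u\|_{1,\Omega_S}+\|p_S\|_{0,\Omega_S}\big)\|h\|_{0,\Omega_S}\le C\|u\|_{1/2,\Gamma}\|h\|_{-1/2,\Gamma},\\
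|\mathcal R|&\le C\big(\|u\|_{0,\Omega_S}+\|p_S\|_{H^1(\Omega_S)'}\big)\|h\|_{1,\Omega_S}\le C\|u\|_{-1/2,\Gamma}\|h\|_{1/2,\Gamma}.
\end{align*}
The bounds by $H^{-1/2}$ norms follow by duality from $H^2$ regularity of the Dirichlet problems for the Laplacian and for the Stokes system with prescribed divergence.

The form $\mathcal R$ is bilinear in the two traces, and the condition $(u_n,1)=0$ is given by a projection that is bounded in every $H^s(\Gamma)^d$. Interpolation therefore gives $|\mathcal R|\le C\|u\|\|h\|$. By density we can take $h|_\Gamma=u_n$ in \eqref{eq:identity}, and then $\langle\partial_nh,u_n\rangle=\|\nabla h\|_{0,\Omega_S}^2$.
\end{proof}

\begin{theorem}\label{thm:smooth}
Assume (G1). There is $\kappa_0>0$ such that, for $\kappa\le\kappa_0$ and all $\beta>0$, the solution of \eqref{eq:aux1}--\eqref{eq:aux2} with $f=0$ and $g=0$ satisfies
\[
\|u_n\|+\|Ts\|\le C\sqrt\kappa\,\|s\|,\qquad \|u_n\|_Y\le C\|s\|.
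\]
\end{theorem}

\begin{proof}
By \eqref{eq:aux1} and \eqref{eq:aux2}, $\langle\sigma n,u_nn\rangle=-(p,u_n)=-\kappa(A\nabla p,\nabla p)_{\Omega_D}$. Lemma~\ref{lem:decouple} and \eqref{eq:energy} give
\[
\|u_n\|_Y^2+\kappa\|\nabla p\|_{0,\Omega_D}^2\le C\big(\|u_n\|+\|s\|\big)\|u_n\| .
\]
By \eqref{eq:interp}, the left side is at least $C^{-1}\kappa^{-1/2}\|u_n\|^2$. Hence $\|u_n\|\le C\sqrt\kappa\|s\|$ for small $\kappa$. The other two bounds follow from the last display and \eqref{eq:rellich}.
\end{proof}

\subsection{Interfaces meeting walls}

Assume (G2), so that $n=e_y$. For $\varphi\in L^2(\Gamma)$, define $q_\varphi\in Q$ and $z_\varphi\in V_n=\{v\in V:v_\tau=0\}$ by
\[
(\nabla q_\varphi,\nabla q)_{\Omega_D}=(\varphi,q)\quad\forall q\in Q,\qquad a(z_\varphi,v)=(\varphi,v_n)\quad\forall v\in V_n .
\]
We put
\[
\cD\varphi=q_\varphi|_\Gamma,\qquad \cN\varphi=(z_\varphi)_n,\qquad \cC\varphi=(2\varepsilon(z_\varphi)n)_\tau ,
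\]
where $\cC$ is at first defined for $\varphi\in C_c^\infty(\Gamma)$. The operators $\cD$ and $\cN$ are self-adjoint and nonnegative. Since $(\cD\varphi,\varphi)^{1/2}$ is equivalent to $\|\varphi\|_{Y'}$, the operator $\cD^{1/2}$ is an isomorphism from $L^2(\Gamma)$ onto $Y$, and from $Y'$ onto $L^2(\Gamma)$.

Let $O$ be the union of $\Omega_S$, $\Gamma$ and the mirror image of $\Omega_S$. Extend the tangential components of $z_\varphi$ oddly in $y$ and its normal component evenly. The result is the no-slip Stokes flow in $O$ driven by the force $2\varphi e_y$ on $\Gamma$. Similarly, the even extension of $q_\varphi$ solves a Dirichlet problem with source $2\varphi$ on $\Gamma$. Both doubled domains are smooth near $\overline\Gamma$. In particular, for $\varphi\in C_c^\infty(\Gamma)$ the field $z_\varphi$ is smooth in $\overline\Omega_S$ near $\overline\Gamma$, and integration by parts gives
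\begin{equation}\label{eq:green}
a(z_\varphi,v)=(\varphi,v_n)+(\cC\varphi,v_\tau)\qquad\forall v\in V .
\end{equation}

We first replace both doubled domains by the half-space $\{x>0\}$. The coordinates are $(x,\zeta,y)$, with $\zeta$ absent if $d=2$, and the interface is $\{x>0,\ y=0\}$. Denote the corresponding operators by $\cD_\infty$, $\cN_\infty$ and $\cC_\infty$. Let $c_2=1/2$ and $c_3=3\pi/16$.

\begin{lemma}\label{lem:half}
The modulus of the kernel of $\cC_\infty$ defines an operator on $L^2$ of norm at most $c_d$. Moreover, as quadratic forms,
\[
\Big(\frac12-\frac1\pi\Big)\cD_\infty\le\cN_\infty\le\frac12\cD_\infty .
\]
\end{lemma}

\begin{proof}
Let $\Phi$ be the fundamental solution of $-\Delta$, and let $\mathsf S$ be the free Stokeslet with force $e_y$. For $P=(x',\zeta',0)$, put $P^*=(-x',\zeta',0)$, $R=|\cdot-P^*|$ and $H=\partial_y\Phi(\cdot-P^*)$. The no-slip flow due to a unit force $e_y$ at $P$ is the image system of Lorentz and Blake \cite{Blake},
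\begin{equation}\label{eq:blake}
Z_P=\mathsf S(\cdot-P)-\mathsf S(\cdot-P^*)+x'(x\nabla H-He_x).
\end{equation}
On $y=0$ we have $2\mathsf S\cdot e_y=\Phi$ and $\partial_yH=-1/(\omega R^d)$, where $\omega$ is the area of the unit sphere.

The shear stress of a Stokeslet vanishes on $y=0$ away from its pole, and it is odd in the tangential variables. It therefore contributes nothing to $\cC_\infty$. By \eqref{eq:PN}, the last term of \eqref{eq:blake} has symmetric gradient $xx'\nabla^2H$. Hence the shear stress of $2Z_P$ on $y=0$ has modulus
\begin{equation}\label{eq:shear}
\frac{4d\,|x|\,x'}{\omega R^{d+1}} .
\end{equation}
For $d=2$ this is $\frac4\pi xx'(x+x')^{-3}$. For $d=3$ its integral in $\zeta$ is $\frac32xx'(x+x')^{-3}$. A nonnegative kernel $k$ on $(0,\infty)^2$ that is homogeneous of degree $-1$ has operator norm $\int_0^\infty k(1,t)t^{-1/2}\,dt$ \cite[Theorem 319]{HLP}. Since $\int_0^\infty t^{1/2}(1+t)^{-3}\,dt=\pi/8$, the first assertion follows, using Young's inequality in $\zeta$ if $d=3$.

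The kernel of $\cD_\infty$ is $2\Phi(\cdot-P)-2\Phi(\cdot-P^*)$. Thus \eqref{eq:blake} gives $\cN_\infty=\frac12\cD_\infty-\cK$, where $\cK$ has kernel $-2xx'\partial_yH$. Fix the Fourier variable $m$ dual to $\zeta$, with $m=0$ if $d=2$. The kernel of $\cK$ becomes
\[
\frac1\pi\int_0^\infty\frac{\eta^2}{t}\,xe^{-tx}\,x'e^{-tx'}\,d\eta,\qquad t=(\eta^2+m^2)^{1/2},
\]
so $\cK\ge0$. Let $\hat\varphi(\xi)$ be the unitary sine transform in $x$, and put $\psi=(\xi^2+m^2)^{-1/4}\hat\varphi$. Then $(\cD_\infty\varphi,\varphi)=\int_0^\infty|\psi|^2$. The sine transform of $xe^{-tx}$ is $\sqrt{2/\pi}\,2t\xi(t^2+\xi^2)^{-2}$. Therefore $(\cK\varphi,\varphi)=\frac8{\pi^2}\int_0^\infty|L\psi|^2$, where $L$ has kernel
\[
\frac{\eta\xi\,(\eta^2+m^2)^{1/4}(\xi^2+m^2)^{1/4}}{(\eta^2+\xi^2+m^2)^2}
\le\frac{\eta\xi\,(\eta^2+\xi^2+2m^2)^{1/2}}{\sqrt2\,(\eta^2+\xi^2+m^2)^2}
\le\frac{\eta\xi}{\sqrt2\,(\eta^2+\xi^2)^{3/2}} .
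\]
The last kernel is homogeneous of degree $-1$. By the Cauchy-Schwarz inequality,
\[
\|L\|^2\le\frac12\Big(\int_0^\infty\frac{t^{1/2}\,dt}{(1+t^2)^{3/2}}\Big)^2\le\frac12\int_0^\infty\frac{t\,dt}{(1+t^2)^2}\int_0^\infty\frac{dt}{1+t^2}=\frac\pi8 .
\]
Hence $\cK\le\cD_\infty/\pi$.
\end{proof}

These bounds carry over to bounded domains up to compact operators. Put $b_0=\frac12-\frac1{2\pi}$.

\begin{lemma}\label{lem:wall}
Assume (G2).
\begin{itemize}
\item[(i)] $\cD$ is an isomorphism from $L^2(\Gamma)$ onto $H^1_0(\Gamma)$, and $\|\nabla_\tau\cD\|_e\le1$.
\item[(ii)] $\cC$ extends to a bounded operator on $L^2(\Gamma)$, and $\|\cC\|_e\le c_d$.
\item[(iii)] $\cN=b_0\cD^{1/2}(I+E)\cD^{1/2}$, where $E$ is bounded and self-adjoint, and $\|E\|_e\le1/(\pi-1)$. The kernel of $I+E$ is spanned by $\cD^{1/2}1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $(\lambda_j,e_j)$ be the Dirichlet eigenpairs of $\Sigma$. For the half-cylinder $\Sigma\times(0,\infty)$ the operator is $\cD_*e_j=\lambda_j^{-1/2}e_j$. It maps $L^2(\Gamma)$ onto $H_0^1(\Gamma)$, and $\nabla_\tau\cD_*$ is an isometry. On $\Sigma\times(0,\delta)$, the difference of the two harmonic functions has the form $\sum a_je_j\cosh(\sqrt{\lambda_j}\,y)$, and its $H^1$ norm is at most $C\|\varphi\|$. Hence $\sum\lambda_j^2a_j^2\le C\|\varphi\|^2$, so $\cD-\cD_*$ is compact into $H^1_0(\Gamma)$. Since $\cD$ is injective, (i) follows.

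(ii) We have $z_\varphi=2\int_\Gamma\varphi(P)z_P\,dP$, where $z_P$ is the no-slip flow in $O$ due to a unit force $e_y$ at $P$. Let $x'=\operatorname{dist}(P,\partial\Sigma)$. If $x'$ exceeds a small fixed constant, then $z_P-\mathsf S(\cdot-P)$ is uniformly smooth near $\overline\Gamma$ and contributes a bounded kernel.

Otherwise let $P_0$ be the point of the wall nearest to $P$, and take the field \eqref{eq:blake} for the half-space tangent at $P_0$. Since $P^*\notin\overline O$, the difference $w=z_P-Z_P$ is a homogeneous Stokes flow in $O$ with boundary values $-Z_P$. For $d=2$ these values vanish near $P_0$ and are uniformly smooth elsewhere.

Let $d=3$. At distance $r$ from $P_0$, the wall is within $Cr^2$ of the tangent plane, on which $Z_P$ vanishes. Between the two, $|\nabla^kZ_P|\le C(r+x')^{-1-k}$. So the $k$th tangential derivatives of the boundary values are $O((r+x')^{-k})$ for $k\le2$. Their $H^1$ norm is thus $O(|\log x'|)$. On the smooth part of the wall, their $H^2$ norm is $O(1/x')$ and their $H^{3/2}$ norm is $O(x'^{-1/2}|\log x'|)$. In both dimensions, the energy estimate, local $H^2$ regularity and the trace inequality now give
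\[
\|\nabla w\|^2\le C\|w\|_{1,O}\|w\|_{2,O\cap\{|y|<\delta/2\}}\le Cx'^{-1/2}|\log x'|^2 .
\]
This is integrable in $P$, so $w$ contributes a Hilbert-Schmidt operator.

It remains to consider the kernel \eqref{eq:shear}, in the coordinates attached to $P_0$. For fixed $\vartheta>0$, its part with $R\ge\vartheta$ is bounded and gives a compact operator. On $R<\vartheta$, use arc length along $\partial\Sigma$ and distance from $\partial\Sigma$ as coordinates. This changes $x$ by $O(R^2)$, and it changes $R$ and the area element by factors $1+O(\vartheta)$. The kernel is then bounded by that of Lemma~\ref{lem:half} plus $C\vartheta R^{1-d}$. After integration in $\zeta$, the last term is $C\vartheta/(x+x')$, which has operator norm $O(\vartheta)$. Letting $\vartheta\to0$ proves (ii).

(iii) The operator $\cN$ is bounded from $Y'$ to $Y$, so $E$ is bounded and self-adjoint. The normal traces of $V_n$ are exactly the elements of $Y$ with mean zero. Hence the kernel of $\cN$ in $Y'$ consists of the constants, which identifies the kernel of $I+E$.

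Let $\varphi_j\rightharpoonup0$ in $Y'$, with $(\cD\varphi_j,\varphi_j)=1$. By Weyl's criterion, it suffices to show that all limit points of $(\cN\varphi_j,\varphi_j)$ lie in $[\frac12-\frac1\pi,\frac12]$. Let $z_j$ and $q_j$ be the reflected solutions, and let $\pi_j$ be the mean-zero pressure of $z_j$. They tend weakly to zero in $H^1$, $H^1$ and $L^2$, respectively.

Fix $\vartheta>0$. Choose cutoffs $\chi_i$, even in $y$, with $\sum\chi_i^2\le1$ and with equality near $\overline\Gamma$. Take their supports so small that each is mapped into the model half-space by a chart that preserves $y$, flattens the wall, and has derivative within $\vartheta$ of the identity after a rotation. Transport $\chi_iz_j$, $\chi_i\pi_j$ and $\chi_iq_j$ by this chart. Transport $\chi_i\varphi_j$ as a functional, and call the result $\varphi_{ij}$.

The transported functions solve the half-space problems with datum $\varphi_{ij}$, up to errors measured in $H^{-1}$, or in $L^2$ for the divergence. The errors containing a derivative of $\chi_i$ tend to zero by Rellich's theorem. Those due to the chart are at most $C\vartheta m_{ij}+o(1)$, where
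\[
m_{ij}^2=\|\chi_i\nabla z_j\|_{L^2}^2+\|\chi_i\pi_j\|_{L^2}^2+\|\chi_i\nabla q_j\|_{L^2}^2,\qquad\sum_im_{ij}^2\le C,
\]
and $C$ is independent of the partition. The equation for $\chi_iq_j$ also gives $(\cD_\infty\varphi_{ij},\varphi_{ij})\le Cm_{ij}^2+o(1)$. The energy estimates in the half-space therefore yield
\begin{align*}
(\cN\varphi_j,\varphi_j)&=\sum_i(\chi_i\varphi_j,\chi_iz_j\cdot n)=\sum_i(\cN_\infty\varphi_{ij},\varphi_{ij})+O(\vartheta)+o(1),\\
1&=\sum_i(\chi_i\varphi_j,\chi_iq_j)=\sum_i(\cD_\infty\varphi_{ij},\varphi_{ij})+O(\vartheta)+o(1).
\end{align*}
Apply Lemma~\ref{lem:half}, let $j\to\infty$, and then let $\vartheta\to0$.
\end{proof}

\begin{theorem}\label{thm:wall}
Assume (G2). There is $\kappa_0>0$ such that, for $\kappa\le\kappa_0$ and all $\beta>0$, the solution of \eqref{eq:aux1}--\eqref{eq:aux2} with $f=0$ and $g=0$ satisfies
\[
\|u_n\|\le\tfrac45\|s\|,\qquad\|Ts\|\le\tfrac45\|s\|.
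\]
\end{theorem}

\begin{proof}
Take any sequence of triples $(\kappa,\beta,s)$ with $\kappa\to0$ and $\|s\|=1$, and suppress the index. It suffices to prove that the upper limits of $\|u_n\|$ and $\|Ts\|$ are less than $4/5$.

\emph{Step 1: an equation for the normal flux.} By \eqref{eq:aux2}, $p|_\Gamma=\kappa^{-1}\cD u_n$ and $Ts=-\nabla_\tau\cD u_n$. Taking $v=z_\varphi$ in \eqref{eq:aux1} and using \eqref{eq:green}, we obtain
\begin{equation}\label{eq:normal}
u_n+\kappa^{-1}\cN\cD u_n=r,\qquad r=-\cC^*u_\tau .
\end{equation}
From now on $\beta$ enters only through the bound $\|u_\tau\|\le1$ of \eqref{eq:energy}.

Put $X=(b_0/\kappa)^{1/2}\cD$ and $J=(I+X^2)^{-1}$. Choose the constant $c$ so that $w=X^{1/2}(Xu_n-c)$ is orthogonal to $\cD^{1/2}1$. By Lemma~\ref{lem:wall}(iii), equation \eqref{eq:normal} reads $u_n+X^{1/2}(I+E)w=r$. Rearranging gives
\begin{align}
u_n&=Jr-X^{1/2}JEw+cXJ1,\label{eq:un}\\
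w&=X^{3/2}Jr-X^2JEw-cX^{1/2}J1.\label{eq: w}
\end{align}
By the spectral theorem,
\[
\|J\|,\ \|X^2J\|\le1,\qquad \|X^{1/2}J\|,\ \|X^{3/2}J\|\le m_0:=3^{3/4}/4 .
\]
Since $\cD$ is injective, $X^2J\to I$ strongly, and $X^\theta J\to0$ strongly for $0\le\theta<2$.

\emph{Step 2: the terms containing $c$.} For small $\lambda$, a cutoff at distance $\lambda$ from $\partial\Sigma$ gives $\chi\in H^1_0(\Gamma)$ with $\|1-\chi\|^2\le C\lambda$. By Lemma~\ref{lem:wall}(i), $\|\cD^{-1}\chi\|^2\le C/\lambda$. Thus the spectral projection of $\cD$ onto $[0,\lambda]$ maps the function $1$ to a function of squared norm at most $C\lambda$. Summing over dyadic values of $\lambda\ge\sqrt\kappa$, we get
\[
\|J1\|+\|X^{1/2}J1\|+\|XJ1\|\le C\kappa^{1/4}.
\]
On the other hand, $1\notin H^{1/2}_{00}(\Gamma)=\cD^{1/2}L^2(\Gamma)$. By monotone convergence,
\[
\kappa^{-1/2}(XJ1,1)=b_0^{1/2}\big(\cD(\kappa+b_0\cD^2)^{-1}1,1\big)\longrightarrow\infty .
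\]
Pair \eqref{eq:un} with $1$ and use $(u_n,1)=0$. This gives $\kappa^{1/4}|c|=o(W)$, where $W=1+\|w\|$. So the last terms in \eqref{eq:un} and \eqref{eq: w} have norm $o(W)$.

\emph{Step 3: the limit.} By \eqref{eq: w}, every weak limit point of $w/W$ lies in the kernel of $I+E$. It is also orthogonal to that kernel. Hence $w/W\rightharpoonup0$, and
\[
\|Ew\|\le\frac{\|w\|}{\pi-1}+o(W).
\]
Lemma~\ref{lem:wall}(ii) gives $\|Jr\|\le c_d+o(1)$ and $\|X^{3/2}Jr\|\le m_0c_d+o(1)$. Inserting these bounds in \eqref{eq: w} shows that $W$ is bounded, and that
\[
\limsup\|Ew\|\le\frac{m_0c_d}{\pi-2}.
\]
Now \eqref{eq:un} implies $u_n\rightharpoonup0$ and
\[
\limsup\|u_n\|\le c_d\Big(1+\frac{m_0^2}{\pi-2}\Big)\le\frac{3\pi}{16}\Big(1+\frac{3\sqrt3}{16(\pi-2)}\Big)<0.76 .
\]
Since $u_n\rightharpoonup0$, Lemma~\ref{lem:wall}(i) gives the same bound for $\|Ts\|$.
\end{proof}

\subsection{The main theorem}

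\begin{theorem}[unique solvability]\label{thm:main}
Assume (G1) or (G2). There is $\kappa_0\in(0,1]$, depending only on the domains and on $A$, such that the Beavers-Joseph problem \eqref{eq:weak} has a unique solution for all $\kappa\le\kappa_0$ and \emph{all} $\alpha>0$. With $\Theta=\|f\|_{V'}+\kappa^{-1/2}\|g\|_{0,\Omega_D}$, the solution satisfies
\[
\|u_n\|+\|u_{D,\tau}\|\le C\kappa^{1/4}\Theta,\qquad
\|u\|_{1,\Omega_S}+\sqrt\kappa\,\|p\|_{1,\Omega_D}\le
\begin{cases}C\,\Theta&\text{in case (G1)},\\ C(1+\sqrt\alpha)\,\Theta&\text{in case (G2)},\end{cases}
\]
where $C$ is independent of $\kappa$ and $\alpha$.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:smooth} and \ref{thm:wall}, we can choose $\kappa_0$ so that $\|T\|\le4/5$. Then \eqref{eq:fixed} has a unique solution, and $\|s\|\le5\|s_0\|$.

The energy estimate for the BJS solution gives $\|u^0\|_{1,\Omega_S}+\sqrt\kappa\|p^0\|_{1,\Omega_D}\le C\Theta$. By \eqref{eq:interp} and \eqref{eq:rellich}, $\|u^0_n\|+\|s_0\|\le C\kappa^{1/4}\Theta$. The difference $(e,e_p)=(u-u^0,p-p^0)$ solves \eqref{eq:aux1}--\eqref{eq:aux2} with $f=0$ and $g=0$. Hence $\|e_n\|\le C\|s\|$, which proves the first estimate. By \eqref{eq:energy},
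\begin{equation}\label{eq:diff}
a(e,e)+\kappa(A\nabla e_p,\nabla e_p)_{\Omega_D}\le\beta\|s\|^2\le C\alpha\,\Theta^2 .
\end{equation}
This proves the second estimate in case (G2).

In case (G1), $H^2$ regularity of $\kappa p$ and Theorem~\ref{thm:smooth} give
\[
\|s\|_Y\le C\big(\|u^0_n\|_Y+\|e_n\|_Y+\|g\|_{0,\Omega_D}\big)\le C\Theta .
\]
Since $s$ is tangential, it has an extension $\tilde s\in V$ with $\|\tilde s\|_{1,\Omega_S}\le C\Theta$. Testing with $(e-\tilde s,e_p)$ gives
\[
a(e,e)+\beta\|e_\tau-s\|^2+\kappa(A\nabla e_p,\nabla e_p)_{\Omega_D}=a(e,\tilde s),
\]
and the second estimate follows.
\end{proof}

\section{An iterative method and further consequences}\label{sec:iteration}

Equation \eqref{eq:fixed} leads to the following algorithm. Each step is a BJS problem with the same operator and a new interface load, so it is of the type treated in \cite{DQV,CGHW,BKKM,Zhao}.

\medskip
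\noindent\textbf{Algorithm BJ}
\begin{itemize}
\item[Step 1.] Set $s^0=0$.
\item[Step 2.] For $m=0,1,2,\dots$, solve \eqref{eq:aux1}--\eqref{eq:aux2} with $s=s^m$ to obtain $(u^m,p^m)$.
\item[Step 3.] Let $s^{m+1}$ be the tangential Darcy velocity \eqref{eq:uDt} of $(u^m,p^m)$.
\end{itemize}

\begin{theorem}
Under the assumptions of Theorem~\ref{thm:main}, Algorithm BJ satisfies
\[
\|u-u^m\|\le C\kappa^{1/4}\varrho^m\Theta,\qquad
\|u-u^m\|_{1,\Omega_S}+\sqrt\kappa\,\|p-p^m\|_{1,\Omega_D}\le C\sqrt\alpha\,\varrho^m\Theta ,
\]
where $\varrho\le4/5$ is independent of $\alpha$. In case (G1), $\varrho\le C\sqrt\kappa$ as well.
\end{theorem}

\begin{proof}
We have $s-s^m=T^ms$. The error solves \eqref{eq:aux1}--\eqref{eq:aux2} with $f=0$, $g=0$ and slip velocity $T^ms$. Apply \eqref{eq:energy}, Theorems~\ref{thm:smooth} and \ref{thm:wall}, and the bound $\|s\|\le C\kappa^{1/4}\Theta$.
\end{proof}

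Next, let $U_h\subset\{v\in H^1(\Omega_S)^d:v|_{\Gamma_S}=0\}$, $P_h\subset L^2(\Omega_S)$ and $Q_h\subset Q$ be finite-dimensional spaces whose best approximation errors tend to zero as $h\to0$. Assume that $(U_h,P_h)$ satisfies the Stokes inf-sup condition uniformly in $h$. We consider the Galerkin method for \eqref{eq:weak} in which $p_S$ is the multiplier of the divergence constraint.

\begin{theorem}
Let $\kappa\le\kappa_0$, $\alpha>0$ and $f\in L^2(\Omega_S)^d$. For $h\le h_0$, the Galerkin solution exists, is unique, and is quasi-optimal in $H^1\times L^2\times H^1$. Here $h_0$ and the quasi-optimality constant may depend on $\kappa$ and $\alpha$.
\end{theorem}

\begin{proof}
Replacing $q$ by $Mq$ does not change the discrete problem. The saddle point problem with the coercive leading part \eqref{eq:principal} is uniformly stable, by the inf-sup condition. Our problem is a compact perturbation of it, and is injective by Theorem~\ref{thm:main}. A stable and convergent Galerkin method remains stable for small $h$ under a compact perturbation that preserves injectivity \cite[Chapter 13]{Kress}. Stability implies quasi-optimality.
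\end{proof}

Finally, we add the convection term $\lambda((u\cdot\nabla)u,v)_{\Omega_S}$ to \eqref{eq:weak}, leaving \eqref{eq:BJ} unchanged. The existence results in \cite{GR,He15} for such models assume small data.

\begin{theorem}
Assume (G1) or (G2), and let $g=0$. For all $\alpha>0$, $\lambda>0$ and $f\in V'$, there is $\kappa_1>0$ such that this Navier-Stokes-Darcy problem has a weak solution for every $\kappa\le\kappa_1$.
\end{theorem}

\begin{proof}
Fix $\alpha$, and let $\mathcal G_\kappa:V'\to V$ map a force to the velocity that solves \eqref{eq:weak}. These operators are uniformly bounded by Theorem~\ref{thm:main}. Let $\mathcal G_0$ be the Stokes solution operator with $u=0$ on all of $\partial\Omega_S$. We first show that $\mathcal G_\kappa\to\mathcal G_0$ strongly.

For a fixed force $f$, the BJS energy is bounded as $\kappa\to0$. Since $\beta\to\infty$, we have $u^0_\tau\to0$, and \eqref{eq:interp} gives $u^0_n\to0$. Hence $u^0\rightharpoonup\mathcal G_0f$. Also,
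\[
a(u^0,u^0)+\kappa(A\nabla p^0,\nabla p^0)_{\Omega_D}\le\langle f,u^0\rangle\longrightarrow a(\mathcal G_0f,\mathcal G_0f).
\]
So the convergence is strong, and $\sqrt\kappa\|\nabla p^0\|_{0,\Omega_D}\to0$. By \eqref{eq:interp} and \eqref{eq:rellich},
\[
\beta\|s\|^2\le C\beta\|u^0_n\|^2\le C\alpha\sqrt\kappa\,\|\nabla p^0\|_{0,\Omega_D}\|u^0\|_{1,\Omega_S}\longrightarrow0 .
\]
The first inequality in \eqref{eq:diff} now gives $\mathcal G_\kappa f\to\mathcal G_0f$.

The map $F(u)=f-\lambda(u\cdot\nabla)u$ is continuous and compact from $V$ to $V'$, because $(u\cdot\nabla)u$ is controlled in $L^{3/2}$. Every solution of $u=t\,\mathcal G_0F(u)$ with $0\le t\le1$ vanishes on $\partial\Omega_S$, so it satisfies $a(u,u)=t\langle f,u\rangle$. Thus $I-\mathcal G_0F$ has Leray-Schauder degree one on a large ball. On this ball $\mathcal G_\kappa F\to\mathcal G_0F$ uniformly. Therefore $I-\mathcal G_\kappa F$ also has degree one for small $\kappa$, and it has a zero.
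\end{proof}

\section{Counterexamples}\label{sec:examples}

We now show that the condition $\kappa\le\kappa_0$ cannot be dropped, whatever the value of $\alpha$.

\begin{theorem}\label{thm:counter}
For every $\alpha>0$ there are a planar configuration of class (G1) and a value $\kappa>0$ such that \eqref{eq:weak} has a nonzero smooth solution for $f=0$ and $g=0$, and has no solution for some smooth $f$ and $g$. One can take either
\begin{itemize}
\item[(a)] $A=I$ with $\Gamma_D$ impermeable, or
\item[(b)] a smooth scalar $A$ with $p=0$ on $\Gamma_D$.
\end{itemize}
In the same configuration, for every sufficiently large $\kappa$ there is a slip coefficient for which uniqueness fails.
\end{theorem}

\begin{proof}
In polar coordinates, let $\Omega_S=\{1<r<R\}$, $\Omega_D=\{r_0<r<1\}$ and $A=r^\gamma I$. Then $n=-e_r$.

\emph{The Stokes region.} Consider the homogeneous Stokes flow that vanishes on $r=R$ and has $u_r=U\cos2\theta$ and $u_\theta=W\sin2\theta$ on $\Gamma$. Its stresses on $\Gamma$ have the form
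\[
-\sigma_{rr}=(S_{11}U+S_{12}W)\cos2\theta,\qquad-\sigma_{r\theta}=(S_{12}U+S_{22}W)\sin2\theta .
\]
The matrix $S$ is symmetric and positive definite, since it is the matrix of the form $a/\pi$.

For $R=\infty$, the stream function is $(a_1r^{-2}+a_2)\sin2\theta$ and the pressure is $4a_2r^{-2}\cos2\theta$. This gives $U=2a_1+2a_2$ and $W=2a_1$. The two stress amplitudes are $12a_1+8a_2$ and $12a_1+4a_2$. Hence $S_{11}=S_{22}=4$ and $S_{12}=2$.

For finite $R$, the energy is at least the exterior energy, by extension by zero. It exceeds the exterior energy by $O(R^{-2})$, as one sees by cutting off the stream function. We can therefore fix $R$ with $S_{12}>0$.

\emph{The Darcy region.} Let $p=P\phi(r)\cos2\theta$ solve the homogeneous Darcy problem, with $\phi(1)=1$. Then
\[
\Lambda:=\phi'(1)=\min\int_{r_0}^1\Big(\psi'^2+\frac{4\psi^2}{r^2}\Big)r^{\gamma+1}\,dr>0 .
\]
The minimum is over all $\psi$ with $\psi(1)=1$, and with $\psi(r_0)=0$ in case (b). In case (a), take $\gamma=0$; the choice $\psi=1$ gives $\Lambda\le4\log(1/r_0)$. In case (b), take $r_0=1/2$; the choice $\psi=2r-1$ gives $\Lambda\le8/(\gamma+2)$. In either case $\Lambda$ can be made arbitrarily small.

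\emph{The interface.} On $\Gamma$, the Darcy velocity has polar components $-\kappa\Lambda P\cos2\theta$ and $2\kappa P\sin2\theta$. The conditions \eqref{eq:BJ} become
\[
U=-\kappa\Lambda P,\qquad P=S_{11}U+S_{12}W,\qquad\beta(W-2\kappa P)+S_{12}U+S_{22}W=0 .
\]
They have a nonzero solution exactly when the quantity
\begin{equation}\label{eq:det}
\Delta=\beta+S_{22}-2\beta\kappa S_{12}+\kappa\Lambda(\beta S_{11}+\det S)
\end{equation}
vanishes. Put $\beta=\alpha/\sqrt\kappa$, and choose $\kappa_*$ so large that
\[
\alpha\kappa_*^{-1/2}+S_{22}-2\alpha\kappa_*^{1/2}S_{12}<0 .
\]
Then choose $r_0$ or $\gamma$ to make $\Lambda$ so small that $\Delta<0$ at $\kappa=\kappa_*$. As $\kappa\to0$, we have $\Delta\to+\infty$. Hence $\Delta=0$ for some $\kappa\in(0,\kappa_*)$, and uniqueness fails for this value.

By Theorem~\ref{thm:fredholm}, the range of the operator is then a proper closed subspace. Smooth data are dense, so some of them lie outside the range.

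Finally, $\Delta<0$ at $\kappa_*$ implies $\Lambda S_{11}<2S_{12}$. For every $\kappa>(2S_{12}-\Lambda S_{11})^{-1}$, the expression \eqref{eq:det} is a decreasing affine function of $\beta$ that is positive at $\beta=0$. It therefore has a positive root.
\end{proof}

These examples have Darcy numbers far outside the physical range. This agrees with Theorem~\ref{thm:main}, by which the same configurations are well posed for all $\alpha$ when $\kappa$ is small.

\section{Conclusion}\label{sec:conclusion}

For the configurations (G1) and (G2), a small Darcy number makes the Beavers-Joseph problem well posed for every slip coefficient. Its solution is then the limit of a sequence of BJS solutions, with a contraction factor that is uniform in $\alpha$. Without a condition on the Darcy number, existence and uniqueness can fail for any given $\alpha$.

We have not given an explicit value of $\kappa_0$. The proof does not cover other contact angles, interfaces with corners, or anisotropic permeability at a wall. It also remains open to construct a discretization that is stable uniformly in $h$, $\kappa$ and $\alpha$.

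\begin{thebibliography}{99}\small
\bibitem{Angot} P. Angot, Well-posed Stokes/Brinkman and Stokes/Darcy coupling revisited with new jump interface conditions, ESAIM Math. Model. Numer. Anal. 52 (2018), 1875--1911.
\bibitem{BJ} G. S. Beavers and D. D. Joseph, Boundary conditions at a naturally permeable wall, J. Fluid Mech. 30 (1967), 197--207.
\bibitem{Blake} J. R. Blake, A note on the image system for a stokeslet in a no-slip boundary, Proc. Cambridge Philos. Soc. 70 (1971), 303--310.
\bibitem{BKKM} W. M. Boon, T. Koch, M. Kuchta and K.-A. Mardal, Robust monolithic solvers for the Stokes-Darcy problem with the Darcy equation in primal form, arXiv:2110.07486.
\bibitem{Cao11} Y. Cao, M. Gunzburger, X. He and X. Wang, Robin-Robin domain decomposition methods for the steady-state Stokes-Darcy system with the Beavers-Joseph interface condition, Numer. Math. 117 (2011), 601--629.
\bibitem{Cao10} Y. Cao, M. Gunzburger, F. Hua and X. Wang, Coupled Stokes-Darcy model with Beavers-Joseph interface boundary condition, Commun. Math. Sci. 8 (2010), 1--25.
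\bibitem{CGHW} W. Chen, M. Gunzburger, F. Hua and X. Wang, A parallel Robin-Robin domain decomposition method for the Stokes-Darcy system, SIAM J. Numer. Anal. 49 (2011), 1064--1084.
\bibitem{DMQ} M. Discacciati, E. Miglio and A. Quarteroni, Mathematical and numerical models for coupling surface and groundwater flows, Appl. Numer. Math. 43 (2002), 57--74.
\bibitem{DQV} M. Discacciati, A. Quarteroni and A. Valli, Robin-Robin domain decomposition methods for the Stokes-Darcy coupling, SIAM J. Numer. Anal. 45 (2007), 1246--1268.
\bibitem{EDR} E. Eggenweiler, M. Discacciati and I. Rybak, Analysis of the Stokes-Darcy problem with generalised interface conditions, arXiv:2104.02339.
\bibitem{ER} E. Eggenweiler and I. Rybak, Effective coupling conditions for arbitrary flows in Stokes-Darcy systems, arXiv:2006.12096.
\bibitem{Galdi} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier-Stokes Equations: Steady-State Problems}, 2nd ed., Springer, 2011.
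\bibitem{GR} V. Girault and B. Rivi\`ere, DG approximation of coupled Navier-Stokes and Darcy equations by Beaver-Joseph-Saffman interface condition, SIAM J. Numer. Anal. 47 (2009), 2052--2089.
\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.
\bibitem{He15} X. He, J. Li, Y. Lin and J. Ming, A domain decomposition method for the steady-state Navier-Stokes-Darcy model with Beavers-Joseph interface condition, SIAM J. Sci. Comput. 37 (2015), S264--S290.
\bibitem{HouQin} Y. Hou and Y. Qin, On the solution of coupled Stokes/Darcy model with Beavers-Joseph interface condition, Comput. Math. Appl. 77 (2019), 50--65.
\bibitem{Johnson} K. L. Johnson, \emph{Contact Mechanics}, Cambridge University Press, 1985.
\bibitem{Jones} I. P. Jones, Low Reynolds number flow past a porous spherical shell, Proc. Cambridge Philos. Soc. 73 (1973), 231--238.
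\bibitem{Kress} R. Kress, \emph{Linear Integral Equations}, 3rd ed., Springer, 2014.
\bibitem{LSY} W. J. Layton, F. Schieweck and I. Yotov, Coupling fluid flow with porous media flow, SIAM J. Numer. Anal. 40 (2003), 2195--2218.
\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol. I, Springer, 1972.
\bibitem{Saffman} P. G. Saffman, On the boundary condition at the surface of a porous medium, Stud. Appl. Math. 50 (1971), 93--101.
\bibitem{Zhao} L. Zhao, A Robin-type domain decomposition method for a novel mixed-type DG method for the coupled Stokes-Darcy problem, arXiv:2109.14825.
\end{thebibliography}

\end{document}
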